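\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Coercivity of the extended Stokes operator]{Coercivity of the extended Stokes operator in $L^2$ and in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
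The extended Navier-Stokes system governs no-slip velocity fields that need not be divergence free. Its linear part $A$ is not positive in $L^2$, but Iyer, Pego and Zarnescu showed that in $C^3$ domains it is coercive for an $H^1$-equivalent inner product. We prove coercivity for both an $L^2$-equivalent and an $H^1$-equivalent inner product in every bounded inner uniform domain, in any dimension, with a constant arbitrarily close to the optimal one. We also prove $D(A^{1/2})=H^1_0$. This covers all Lipschitz domains, as well as slit and snowflake domains. For simply connected planar domains the result is sharp: $L^2$-equivalent coercivity holds if and only if the domain is a John domain. The new inner product yields a closed $L^2$ energy estimate for the nonlinear system in two dimensions. Global existence in rough domains follows, for all $H^1_0$ data in two dimensions and under a scale-invariant smallness condition in three.
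\end{abstract}
\maketitle

\section{Introduction}

Many methods for computing viscous incompressible flow obtain the pressure from a Poisson problem, instead of treating it as a Lagrange multiplier. The velocity can then leave the space of divergence-free fields, and outside this space the usual energy inequality is lost. This article is about recovering an energy inequality, and about the domains in which that can be done.

We consider, in a bounded domain $\Omega\subset\R^d$, the problem
\begin{equation}\label{eqnENS}
\del_t u+P(u\cdot\grad u)+Au=0,\qquad u|_{\del\Omega}=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Here $P$ is the Leray projection, and
\begin{equation}\label{eqnA}
Au=-P\lap u-\grad\dv u
\end{equation}
is the \emph{extended Stokes operator}. The divergence of $u$ solves the Neumann heat equation, so \eqref{eqnENS} is the Navier-Stokes system when $\dv u_0=0$. Local well-posedness in smooth domains is due to Grubb and Solonnikov~\cite{GS}. Liu, Liu and Pego~\cite{LLP} gave another proof, based on an estimate for the commutator of $\lap$ and $P$.

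Iyer, Pego and Zarnescu~\cite{IPZ} found that $\ip{u}{Au}$ can be negative. Their main result is that, in $C^3$ domains, $A$ is nevertheless coercive for an inner product equivalent to that of $H^1_0$. From this they deduced global existence for small $H^1_0$ data, and in two dimensions for data of small divergence. They also treated the space $H_{\rm div}$. They expected, without proof, that $D(A^{1/2})=H^1_0$ and that an $L^2$-equivalent inner product exists. They identified the absence of an $L^2$ energy estimate as the main obstacle to global existence.

Later, Ignatova, Iyer, Kelliher, Pego and Zarnescu~\cite{IIKPZ} avoided coercivity by subtracting a stationary Stokes lifting of the divergence. They obtained global weak solutions, unique in two dimensions, when $\Omega$ is $C^2$ and $\dv u_0\in L^2$, or when $\Omega$ is Lipschitz and $\dv u_0\in H^2$. They also obtained higher regularity in two dimensions.

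In smooth domains the expectation of~\cite{IPZ} is accessible by pseudodifferential methods. These give a bounded $H^\infty$-calculus for reduced Stokes operators when the boundary is of class $W^{2-1/r}_r$ with $r>d$ \cite{Abels,AT}, and an equivalent inner product then comes from Le Merdy's theorem~\cite{LM}. Rough domains are different. The domain of $A$ need not lie in $H^2$, and the commutator estimate can fail at corners~\cite{CP}. The known results on the $H^\infty$-calculus in Lipschitz domains, such as \cite{KW,KT}, concern divergence-free fields, on which $A$ is self-adjoint in $L^2$. The closest estimate we know for general fields is the uniform inf-sup condition of Mardal, Sch\"oberl and Winther~\cite{MSW} in Lipschitz domains. It controls one frequency at a time.

In this paper we prove coercivity, in $L^2$ and in $H^1_0$, in all bounded inner uniform domains. We show that among simply connected planar domains there are no others in which it holds in $L^2$. We do not use the commutator estimate. Instead we split the gradient part of $u$ into dyadic Neumann frequencies, and correct each piece by a boundary layer of the matching width. The main work is to prove that the corrected pieces are almost orthogonal. The resulting inner product is the usual one on divergence-free fields, and it is compatible with the cancellation in the nonlinear term.

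\section{Main results}

\subsection{Coercivity of the extended Stokes operator}
We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$, and $\norm{\cdot}_U$ for the norm of $L^2(U)$. Spaces are real, and are complexified when spectral theory requires it. Let $G$ be the closed subspace of $L^2(\Omega,\R^d)$ consisting of gradients of $H^1_{\rm loc}$ functions. Put
\[
H=G^\perp,\qquad V=H\cap H^1_0,
\]
and let $P$ be the orthogonal projection onto $H$. Divergence-free test fields are dense in $H$ (see \cite[\S II.2.5]{Sohr}), and hence so is $V$.

In an arbitrary bounded domain we interpret \eqref{eqnA} as follows. A field $u\in H^1_0$ belongs to $D(A)$ if $\dv u\in H^1$ and there is $h\in H$ with
\[
\ip{\grad u}{\grad v}=\ip{h}{v}\qquad\text{for all }v\in V .
\]
In this case $Au=h-\grad\dv u$. In a $C^3$ domain, regularity for the Stokes system \cite[\S I.2]{Temam} gives $D(A)=H^2\cap H^1_0$, and $A$ is the operator of~\cite{IPZ}.

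Let $\delta(x)$ be the distance from $x$ to $\R^d\setminus\Omega$. Let $\varrho(x,x')$ be the infimum of the lengths of curves joining $x$ to $x'$ in $\Omega$. The domain is \emph{inner uniform} with constant $\kappa\ge1$ if any two points $x,x'$ are joined by a curve in $\Omega$ with the following two properties. Its length is at most $\kappa\varrho(x,x')$, and each of its points $\xi$ divides it into two arcs, the shorter of which has length at most $\kappa\delta(\xi)$. Bounded Lipschitz domains, the slit disc and the von Koch snowflake are examples.

Let $\lambda_*$ be the smaller of the first Stokes eigenvalue and the first nonzero Neumann eigenvalue of $\Omega$.

\begin{theorem}[Coercivity]\label{thmMain}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded inner uniform domain, and let $0<\epsilon<1$. There are inner products $\ip{\cdot}{\cdot}_0$ on $L^2$ and $\ip{\cdot}{\cdot}_1$ on $H^1_0$, and a constant $C=C(d,\kappa,\epsilon)$, such that the following hold.
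\begin{enumerate}
\item The associated norms satisfy
\[
C^{-1}\norm{u}\le\norm{u}_0\le C\norm{u},\qquad C^{-1}\norm{\grad u}\le\norm{u}_1\le C\norm{\grad u}.
\]
Moreover $\norm{u}_0=\norm{u}$ on $H$, and $\norm{u}_1=\norm{\grad u}$ on $V$.
\item For $u\in D(A)$ and $w\in H^1_0$,
\begin{gather}
\abs{\ip{Au}{w}_0-\ip{u}{w}_1}\le\epsilon\norm{u}_1\norm{w}_1,\label{eqnAlmostSym}\\
\ip{u}{Au}_0\ge(1-\epsilon)\norm{u}_1^2\ge(1-\epsilon)\lambda_*\norm{u}_0^2 .\label{eqnCoercive0}
\end{gather}
\item For $u\in D(A)$ with $Au\in H^1_0$,
\[
C^{-1}\norm{Au}^2\le\ip{u}{Au}_1\le C\norm{Au}^2,\qquad \ip{u}{Au}_1\ge(1-\epsilon)\lambda_*\norm{u}_1^2 .
\]
\item The operator $A$ has a compact inverse, $-A$ generates an analytic semigroup on $L^2$, and $A$ has a bounded $H^\infty$-calculus on every sector of positive angle. Moreover
\begin{equation}\label{eqnKato}
D(A^{1/2})=H^1_0,\qquad C^{-1}\norm{\grad u}\le\norm{A^{1/2}u}\le C\norm{\grad u}.
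\end{equation}
\end{enumerate}
\end{theorem}

Part (3) is the counterpart of \cite[Proposition 2.2]{IPZ}, now without smoothness of the boundary. Parts (2) and (4) give the statements that were expected there. The number $\lambda_*$ is an eigenvalue of $A$, so no inner product gives a coercivity constant larger than $\lambda_*$. We prove the theorem in Section~\ref{sxnCoercivity}, using estimates from Section~\ref{sxnLayers}.

\subsection{Sharpness}
Recall that a bounded domain is a \emph{John domain} if there are $x_0\in\Omega$ and $c>0$ such that every point is joined to $x_0$ by a curve along which $\delta$ is at least $c$ times the arclength travelled.

\begin{theorem}[The planar case]\label{thmPlanar}
For a bounded, simply connected domain $\Omega\subset\R^2$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ is a John domain.
\item $I+A$ maps $D(A)$ onto $L^2$, and for some $L^2$-equivalent inner product and some $c>0$ we have $\ip{u}{Au}_0\ge c\norm{\grad u}^2$ on $D(A)$.
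\item $A$ is densely defined, $\sup_{\lambda>0}\norm{\lambda(\lambda+A)^{-1}}<\infty$, and \eqref{eqnKato} holds.
\item For all $\lambda>0$ the map $\lambda+A\colon D(A)\to L^2$ is onto, and, with $C$ independent of $\lambda$,
\begin{equation}\label{eqnResolvent}
\lambda\norm{u}+\lambda^{1/2}\norm{\grad u}\le C\norm{(\lambda+A)u}\qquad\text{for all }u\in D(A).
\end{equation}
\end{enumerate}
In this case all conclusions of Theorem~\ref{thmMain} hold.
\end{theorem}

In particular, an outward cusp rules out coercivity for every $L^2$-equivalent inner product. Two natural strengthenings of Theorem~\ref{thmMain} are false.

\begin{proposition}[The John condition is not enough in general]\label{ppnJohn}
There is a bounded, infinitely connected John domain in $\R^2$ in which statements (2), (3) and (4) of Theorem~\ref{thmPlanar} all fail.
\end{proposition}

\begin{proposition}[Failure of symmetry]\label{ppnJordan}
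There is an annulus in $\R^2$ in which $A$ has a nontrivial Jordan block. Hence no inner product makes $A$ symmetric there, and one cannot take $\epsilon=0$ in \eqref{eqnAlmostSym}.
\end{proposition}

Theorem~\ref{thmPlanar} and Proposition~\ref{ppnJohn} are proved in Section~\ref{sxnNecessity}, and Proposition~\ref{ppnJordan} in Appendix~\ref{sxnJordan}. We do not obtain a necessary and sufficient geometric condition beyond the simply connected planar case.

\subsection{Global existence for the extended Navier-Stokes equations}
Let $A_S$ be the Stokes operator, that is, the self-adjoint operator on $H$ defined by the form $\ip{\grad v}{\grad v'}$ on $V$. It is the restriction of $A$ to $D(A)\cap H$. For $d=2,3$, a \emph{solution} of \eqref{eqnENS} on $[0,T)$ is a function $u\in C([0,T);H^1_0)$ such that
\begin{equation}\label{eqnDuhamel}
u(t)=e^{-tA}u_0-\int_0^te^{-(t-s)A_S}P(u\cdot\grad u)(s)\,ds ,
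\end{equation}
where $P(u\cdot\grad u)$ is regarded as an element of $V'$. In a $C^3$ domain these are the strong solutions of \cite{LLP,IPZ}. Indeed, the latter satisfy \eqref{eqnDuhamel} and exist for a time determined by the $H^1$ norm, and solutions of \eqref{eqnDuhamel} are unique.

\begin{theorem}[Global existence in 2D]\label{thm2D}
Let $\Omega\subset\R^2$ be a bounded inner uniform domain. For every $u_0\in H^1_0$, problem \eqref{eqnENS} has a unique solution on $[0,\infty)$. For $0<\epsilon<\frac12$ there is $\alpha=\alpha(\kappa,\epsilon)$ such that $\E(u)=e^{\alpha\norm{(I-P)u}^2}\norm{u}_0^2$ satisfies
\begin{equation}\label{eqnEnergy}
\del_t\E(u)+2(1-2\epsilon)\,e^{\alpha\norm{(I-P)u}^2}\norm{u}_1^2\le0 .
\end{equation}
In particular $\E(u(t))\le e^{-2(1-2\epsilon)\lambda_*t}\E(u_0)$.
\end{theorem}

The functional $\E$ is controlled by the $L^2$ norm alone, and it equals $\norm{u}^2$ on $H$. So \eqref{eqnEnergy} is a closed $L^2$ energy estimate of the kind sought in~\cite{IPZ}.

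\begin{theorem}[Small data global existence in 3D]\label{thm3D}
Let $\Omega\subset\R^3$ be a bounded inner uniform domain. There is $c_0=c_0(\kappa)>0$ such that if $u_0\in H^1_0$ and $\norm{u_0}\norm{\grad u_0}\le c_0$, then \eqref{eqnENS} has a unique solution on $[0,\infty)$. For $0<\epsilon<\frac12$ it satisfies $\norm{u(t)}\le C(\kappa,\epsilon)e^{-(1-2\epsilon)\lambda_*t}\norm{u_0}$.
\end{theorem}

Unlike the smallness condition in~\cite{IPZ}, this one is scale invariant and allows large $H^1$ norms. Both theorems are proved in Section~\ref{sxnGlobal}.

\section{Boundary layers in inner uniform domains}\label{sxnLayers}

In this section and the next, $\Omega$ is bounded and inner uniform. Constants depend only on $d$ and $\kappa$ until $\epsilon$ is introduced. The midpoint of the curve joining $x$ to $x'$ has $\delta\ge\varrho(x,x')/(2\kappa)$, so the $\varrho$-diameter of $\Omega$ is finite. Our statements are invariant under dilation, so we take this diameter to be $1$. Then $\delta\le\frac12$.

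\subsection{Extension from the interior}
We use two geometric facts, valid for $0<t\le1$.
\begin{itemize}
\item[(a)] For each $x\in\Omega$ there is a Euclidean ball of radius $t/(16\kappa)$ on which $\delta\ge t/(16\kappa)$ and $\varrho(\cdot,x)\le t/4$. To find its centre, join $x$ to a point at distance at least $\frac13$, and follow the curve for length $t/8$.
\item[(b)] If $\delta(x),\delta(x')\ge s$, then $\delta\ge s/(1+\kappa)$ on the curve joining $x$ to $x'$. Indeed, at arclength $l$ from the nearer end we have $\delta\ge\max(s-l,l/\kappa)$.
\end{itemize}

Fix an integer $m\ge0$ and put $t=2^{-m}$. Choose a maximal set of points $x_i$ whose mutual $\varrho$-distances exceed $t$, and let $B_i$ be the ball given by (a) for $x_i$. These balls are disjoint. Hence there are finitely many $x_i$, and at most $C(R)$ of them lie within $\varrho$-distance $Rt$ of any point. Dividing the functions $(2-\varrho(\cdot,x_i)/t)_+$ by their sum gives a partition of unity $\phi_i$ with $\abs{\grad\phi_i}\le C/t$.

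Choose $\eta_i\in C_c^\infty(B_i)$ with integral one and $\abs{\eta_i}+t\abs{\grad\eta_i}\le Ct^{-d}$. Put $\chi_m=\min(1,(\delta/t-1)_+)$. In the spirit of Jones's extension operator~\cite{Jones}, define
\[
R_mf=\chi_mf+(1-\chi_m)\sum_if_i\phi_i,\qquad f_i=\ip{f}{\eta_i}.
\]
For a large power of two $K=K(d,\kappa)$, fixed in the next proof, define the following subsets of $\Omega$:
\[
\Omega_m=\{\delta<2\cdot2^{-m}\},\qquad\Omega_m^+=\{\delta<K2^{-m}\},\qquad\Sigma_m=\{2^{-m}/K\le\delta<K2^{-m}\}.
\]
Note that $R_mf=f$ outside $\Omega_m$, that $R_m$ preserves constants, and that $R_0f$ is constant.

\begin{lemma}\label{lmaR}
If $f\in H^1_{\rm loc}(\Omega)$ and $\grad f\in L^2$, then $f$ and $R_mf$ belong to $H^1(\Omega)$, and
\begin{gather}
\norm{R_mf}_{\Omega_m}\le C\norm{f}_{\Sigma_m},\qquad\norm{\grad R_mf}_{\Omega_m}\le C\norm{\grad f}_{\Sigma_m},\label{eqnR1}\\
\norm{R_{m+1}f-R_mf}\le C2^{-m}\norm{\grad f}_{\Sigma_m},\qquad\norm{f-R_mf}\le C2^{-m}\norm{\grad f}_{\Omega_m^+}.\label{eqnR2}
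\end{gather}
For $g\in H^1$ we have $\ip{g}{R_mf}=\ip{g_m}{f}$, where $g_m\in H^1$ has compact support and
\begin{equation}\label{eqnGm}
\norm{g_m-g}\le C\norm{g}_{\Omega_m},\qquad\norm{\grad g_m}\le\norm{\grad g}+C2^m\norm{g}_{\Omega_m}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $R_mf\in H^1$. If $\phi_i$ does not vanish on $\Omega_m$, then $B_i\subset\Sigma_m$ for large $K$. Since $t^d\abs{f_i}^2\le C\norm{f}_{B_i}^2$, the first bound in \eqref{eqnR1} follows.

The sets $U_i=\{x\in\Omega_m:\varrho(x,x_i)\le t\}$ cover $\Omega_m$, and the sets $W_i=\{x\in\Sigma_m:\varrho(x,x_i)<Kt\}$ have bounded overlap. Fix $i$ with $U_i\ne\emptyset$. Let $B$ be either a ball of radius $t/8$ centred in $U_i\cap\{\delta\ge t/2\}$, or a ball $B_{i'}$ of generation $m$ or $m+1$ whose function $\phi_{i'}$ does not vanish on $U_i$.

By (b), $B$ is joined to $B_i$ by a chain of at most $C$ balls, with radii comparable to $t$ and consecutive overlaps of measure at least $ct^d$. All these balls lie in $W_i$ if $K$ is large. Poincar\'e's inequality on each of them gives
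\[
\norm{f-f_i}_B\le Ct\norm{\grad f}_{W_i}.
\]
At most $C$ balls of the first kind cover $U_i\cap\{\delta\ge t/2\}$. For $n=m,m+1$ we have
\[
R_nf-f_i=\chi_n(f-f_i)+(1-\chi_n)\sum_{i'}(f_{i'}-f_i)\phi_{i'},
\]
where $i'$ runs over generation $n$. Therefore
\[
\norm{R_nf-f_i}_{U_i}+t\norm{\grad R_nf}_{U_i}\le Ct\norm{\grad f}_{W_i}.
\]
Squaring and summing over $i$ gives the second bound in \eqref{eqnR1} and the first in \eqref{eqnR2}. So $R_nf$ is Cauchy in $L^2$. It converges pointwise to $f$, so $f\in L^2$, and summing over $n\ge m$ gives the second bound in \eqref{eqnR2}.

Finally, $g_m=\chi_mg+\sum_i\ip{g}{(1-\chi_m)\phi_i}\eta_i$. The squares of the coefficients have sum at most $Ct^d\norm{g}_{\Omega_m}^2$, which gives \eqref{eqnGm}.
\end{proof}

In particular $G=\grad H^1$, and the case $m=0$ of \eqref{eqnR2} is the Poincar\'e inequality in $\Omega$.

Let $A_N$ be the self-adjoint operator on $G$ given by $A_N\grad q=-\grad\lap q$ with Neumann conditions. It is unitarily equivalent to the Neumann Laplacian on mean-zero functions, so $A_N\ge c>0$. A field $y\in G$ lies in $D(A_N^{1/2})$ exactly when there is $g=\dv y\in L^2$ with
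\begin{equation}\label{eqnNeumann}
\ip{y}{\grad f}=-\ip{g}{f}\qquad\text{for all }f\in H^1,
\end{equation}
and then $\norm{A_N^{1/2}y}=\norm{g}$. It lies in $D(A_N)$ exactly when $g\in H^1$, and then $A_Ny=-\grad g$.

\subsection{Decay near the boundary}
The next lemma uses Widman's hole-filling argument~\cite{Widman}.

\begin{lemma}\label{lmaDecay}
There is $\gamma\in(0,\frac12]$ such that, for $y\in D(A_N)$, $g=\dv y$ and $m\ge k\ge0$,
\begin{align*}
\norm{y}_{\Omega_m^+}&\le C2^{-\gamma(m-k)}\bigl(\norm{y}+2^{-k}\norm{g}\bigr),\\
\norm{g}_{\Omega_m^+}&\le C2^{-\gamma(m-k)}\bigl(\norm{g}+2^{-k}\norm{\grad g}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
We claim that both pairs $(F,b)=(g,\norm{\grad g})$ and $(F,b)=(y,\norm{g})$ satisfy
\[
\norm{F}_{\Omega_m}\le C\norm{F}_{\Sigma_m}+C2^{-m}b .
\]
For the first pair, write $g=R_mg+(g-R_mg)$ and use Lemma~\ref{lmaR}. For the second, write $y=\grad q$ and take $f=q-R_mq$ in \eqref{eqnNeumann}. This gives
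\begin{align*}
\norm{y}_{\Omega_m}^2&=\int_{\Omega_m}y\cdot\grad R_mq-\ip{g}{q-R_mq}\\
&\le C\norm{y}_{\Omega_m}\norm{y}_{\Sigma_m}+C2^{-m}\norm{g}\bigl(\norm{y}_{\Omega_m}+\norm{y}_{\Sigma_m}\bigr),
\end{align*}
and the claim follows by Young's inequality.

Put $E_m=\norm{F}_{\Omega_m^+}^2$ and $2^n=K^2$. Then $\Omega_{m+n}^+\subset\Omega_m$ and $\norm{F}_{\Sigma_m}^2=E_m-E_{m+n}$. Hence $E_{m+n}\le\vartheta E_m+4^{-m}b^2$ for some $\vartheta\in[\frac12,1)$. Iteration gives $E_{k+ln}\le C\vartheta^l(E_k+4^{-k}b^2)$ for all $l\ge0$, and $E_m$ decreases in $m$.
\end{proof}

\subsection{Correcting a gradient field}
We now modify a gradient field of frequency at most about $2^k$ so that it vanishes on the boundary. The modification takes place in a layer of width about $2^{-j}$.

\begin{lemma}\label{lmaLift}
Let $k\ge0$ and $y\in D(A_N)$, and suppose that $g=\dv y$ and $y$ satisfy $\norm{y}\le1$, $\norm{g}\le2^{k+1}$ and $\norm{\grad g}\le4^{k+1}$. Put $e_j=2^{-\gamma(j-k)}$. For every $j\ge k$ there are $w_j\in H^1_0$ with $(I-P)w_j=y$, and $a_j\in H^2$ with compact support in $\Omega$, such that
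\begin{gather}
\norm{w_j-y}+2^{-j}\norm{\grad w_j}\le Ce_j,\label{eqnW}\\
\norm{\grad(w_k-a_j)}+2^{-j}\norm{\lap a_j}\le C2^ke_j .\label{eqnAj}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: moving the flux away from the boundary.} Let $m\ge k$. By Lemmas~\ref{lmaR} and~\ref{lmaDecay}, for all $f\in H^1$,
\begin{gather*}
\Bigl|\int_{\Omega_m}y\cdot\grad R_mf\Bigr|\le Ce_m\norm{\grad f}_{\Sigma_m},\\
\abs{\ip{g}{R_{m+1}f-R_mf}}\le C2^{k-m}e_m\norm{\grad f}_{\Sigma_m}.
\end{gather*}
By the Hahn-Banach theorem there are fields $s_m$ and $\ell_m$, vanishing outside $\Sigma_m$, with $\norm{s_m}\le Ce_m$, $\norm{\ell_m}\le C2^{k-m}e_m$ and
\[
\ip{s_m}{\grad f}=\int_{\Omega_m}y\cdot\grad R_mf,\qquad\ip{\ell_m}{\grad f}=-\ip{g}{R_{m+1}f-R_mf}.
\]
Put $y_m=1_{\Omega\setminus\Omega_m}y+s_m$. Then $\ip{y_m}{\grad f}=\ip{y}{\grad R_mf}=-\ip{g_m}{f}$. After extension by zero we therefore have, in all of $\R^d$,
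\[
\dv y_m=g_m,\qquad\dv\ell_m=g_{m+1}-g_m .
\]
Both fields vanish where $\delta<2^{-m}/K$.

\emph{Step 2: smoothing without changing the divergence.} Let $\theta_m$ be a standard radial mollifier supported in the ball of radius $r=2^{-m}/(2K)$. Let $\Gamma$ be the fundamental solution of $\lap$. By the mean value property, $\Gamma_m=\Gamma-\theta_m*\Gamma$ is supported in the same ball. For compactly supported $w\in L^2(\R^d,\R^d)$ set
\[
M_mw=w-\Gamma_m*(\lap w-\grad\dv w).
\]
On the Fourier side, $M_m$ leaves the component of $\hat w(\xi)$ parallel to $\xi$ unchanged, and multiplies the orthogonal component by $\hat\theta_m(\xi)$. Write $\curl w=(\del_iw_l-\del_lw_i)_{i<l}$. It follows that $\norm{M_mw}\le\norm{w}$, that $\dv M_mw=\dv w$, and that
\begin{equation}\label{eqnM}
\norm{\grad^{n+1}M_mw}^2=\norm{\grad^n\curl(\theta_m*w)}^2+\norm{\grad^n\dv w}^2,\qquad n=0,1 .
\end{equation}
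Moreover, $M_mw$ depends only on the values of $w$ within distance $r$, and it equals $w$ at distance greater than $r$ from the support of $\curl w$.

The fields $\tilde y_m=M_my_m$ and $\tilde\ell_m=M_m\ell_m$ thus belong to $H^2$ and have compact support in $\Omega$. By \eqref{eqnM}, \eqref{eqnGm} and Lemma~\ref{lmaDecay},
\begin{gather*}
\norm{\tilde\ell_m}\le C2^{k-m}e_m,\qquad\norm{\grad\tilde\ell_m}\le C2^ke_m,\\
\norm{\lap\tilde\ell_m}\le C(2^{m+k}e_m+4^k)\le C2^{m+k}e_m,\qquad\norm{\lap\tilde y_k}\le C4^k .
\end{gather*}
Outside $\Omega_m^+$, the field $y_m$ equals $y$ and is curl free. So where $\delta>K2^{-m}+r$ we have $\tilde y_m=y$ and $\curl(\theta_m*y_m)=0$. Elsewhere, $\tilde y_m$ and $\theta_m*y_m$ depend only on the restriction of $y_m$ to $\{\delta<2K2^{-m}\}$. This restriction has norm at most $Ce_m$. Hence
\[
\norm{\tilde y_m-y}\le Ce_m,\qquad\norm{\grad\tilde y_m}\le C2^me_m+\norm{g_m}\le C2^me_m .
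\]

\emph{Step 3: summation.} Define
\[
w_j=\tilde y_j+\sum_{m\ge j}\tilde\ell_m,\qquad a_j=\tilde y_k+\sum_{k\le m<j}\tilde\ell_m .
\]
The series converges in $H^1_0$, and $\dv w_j=\lim_mg_m=g$. By \eqref{eqnNeumann}, $w_j-y$ is orthogonal to $\grad H^1=G$, so $(I-P)w_j=y$. The bounds \eqref{eqnW} and \eqref{eqnAj} follow by summing geometric series, since $0<\gamma\le\frac12$.
\end{proof}

\section{Coercivity of the extended Stokes operator}\label{sxnCoercivity}

\subsection{A frequency-dependent lifting}
Let $\Pi_k$ be the spectral projection of $A_N$ for $[4^k,4^{k+1})$ if $k\ge1$, and for $[0,4)$ if $k=0$. Put $\tilde A_N=\sum_k4^k\Pi_k$, so that $cA_N\le\tilde A_N\le CA_N$.

Unit vectors in $\Pi_kG$ satisfy the hypotheses of Lemma~\ref{lmaLift}. So for $y\in\Pi_kG$, the set $\{z\in H^1_0:(I-P)z=y\}$ is a translate of $V$. Let $Zy$ be the minimizer of $4^k\norm{z}^2+\norm{\grad z}^2$ in this set. It is characterized there by
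\begin{equation}\label{eqnEL}
4^k\ip{Zy}{v}+\ip{\grad Zy}{\grad v}=0\qquad\text{for all }v\in V,
\end{equation}
so it is linear in $y$. Extend $Z$ linearly to finite sums of such fields.

\begin{lemma}\label{lmaZ}
The map $Z$ extends to a bounded operator $G\to L^2$ with $(I-P)Z=I$. It maps $D(A_N^{1/2})$ into $H^1_0$, and
\begin{equation}\label{eqnZ}
\norm{Zy}\le C\norm{y},\qquad\norm{\grad Zy}\le C\norm{A_N^{1/2}y}.
\end{equation}
For $y\in D(A_N)$ and $v\in V$,
\begin{equation}\label{eqnZid}
\ip{\grad Zy}{\grad v}=-\ip{Z\tilde A_Ny}{v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j>k$, and let $y\in\Pi_kG$ and $y'\in\Pi_jG$ be unit vectors. Put $z=Zy$, $z'=Zy'$ and $e=2^{-\gamma(j-k)}$. Let $w_n$ and $a_n$ be the fields of Lemma~\ref{lmaLift} for $y$. Let $w'$ be the field of that lemma for $y'$, with both indices equal to $j$. By minimality and \eqref{eqnW},
\begin{equation}\label{eqnDiag}
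2^k\norm{z}+\norm{\grad z}\le C2^k,\qquad2^j\norm{z'}+\norm{\grad z'}\le C2^j .
\end{equation}
The fields $w_k$ and $v=z-w_k\in V$ satisfy the same bound as $z$. The fields $w'$ and $v'=z'-w'\in V$ satisfy the same bound as $z'$.

We have $\ip{y}{z'}=\ip{y}{y'}=0$ and $z-w_j\in V$. So \eqref{eqnEL} for $z'$, together with \eqref{eqnW}, gives
\[
\abs{\ip{z}{z'}}=\bigl|-4^{-j}\ip{\grad(z-w_j)}{\grad z'}+\ip{w_j-y}{z'}\bigr|\le C(2^{k-j}+e)\le Ce .
\]
Next, for $h=w'$ and for $h=v'$, the bound \eqref{eqnAj} gives
\[
\abs{\ip{\grad w_k}{\grad h}}\le\norm{\lap a_j}\norm{h}+\norm{\grad(w_k-a_j)}\norm{\grad h}\le C2^{j+k}e .
\]
By \eqref{eqnEL} for $z$, it follows that
\[
\abs{\ip{\grad v}{\grad v'}}=\abs{4^k\ip{z}{v'}+\ip{\grad w_k}{\grad v'}}\le C2^{j+k}e .
\]

Now consider a finite sum $\sum_kb_ky^{(k)}$ with unit vectors $y^{(k)}\in\Pi_kG$. Split $Zy^{(k)}=w^{(k)}+v^{(k)}$ as above. We have shown that each of the three families
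\[
\bigl(Zy^{(k)}\bigr)_k,\qquad\bigl(2^{-k}\grad w^{(k)}\bigr)_k,\qquad\bigl(2^{-k}\grad v^{(k)}\bigr)_k
\]
has Gram matrix bounded entrywise by $C2^{-\gamma\abs{j-k}}$. Schur's test gives
\[
\Bigl\|\sum_kb_kZy^{(k)}\Bigr\|^2\le C\sum_kb_k^2,\qquad\Bigl\|\sum_kb_k\grad Zy^{(k)}\Bigr\|^2\le C\sum_k4^kb_k^2 .
\]
This is \eqref{eqnZ} for finite sums, and \eqref{eqnZid} for finite sums follows from \eqref{eqnEL}. The general case follows by density.
\end{proof}

\subsection{Triangular form and the inner products}
Every $u\in L^2$ can be written uniquely as
\begin{equation}\label{eqnSplit}
u=v+Zy,\qquad y=(I-P)u\in G,\qquad v\in H,
\end{equation}
and $\norm{u}$ is comparable to $\norm{v}+\norm{y}$.

If $u\in H^1_0$, then $y$ satisfies \eqref{eqnNeumann} with $g=\dv u$. So $\norm{A_N^{1/2}y}=\norm{\dv u}\le\norm{\grad u}$. By Lemma~\ref{lmaZ}, $u\in H^1_0$ if and only if $(v,y)\in V\times D(A_N^{1/2})$. In that case $\norm{\grad u}$ is comparable to $\norm{\grad v}+\norm{A_N^{1/2}y}$.

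For $y\in D(A_N)$, identity \eqref{eqnZid} shows that $Zy\in D(A)$ and $AZy=-PZ\tilde A_Ny+A_Ny$. Hence $u\in D(A)$ if and only if $(v,y)\in D(A_S)\times D(A_N)$. Since $ZA_Ny=PZA_Ny+A_Ny$, we obtain
\begin{equation}\label{eqnTriangular}
A(v+Zy)=(A_Sv+Sy)+ZA_Ny,\qquad S=-PZ(A_N+\tilde A_N).
\end{equation}
By \eqref{eqnZid}, $\ip{Sy}{v'}=\ip{\grad Z(I+\tilde A_N^{-1}A_N)y}{\grad v'}$ for $v'\in V$. So \eqref{eqnZ} gives a constant $C_0$ such that
\begin{equation}\label{eqnS}
\norm{Sy}\le C_0\norm{A_Ny},\qquad\abs{\ip{Sy}{v'}}\le C_0\norm{A_N^{1/2}y}\norm{\grad v'}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Put $\beta=C_0/\epsilon$. For $u=v+Zy$ and $u'=v'+Zy'$ define
\begin{align*}
\ip{u}{u'}_0&=\ip{v}{v'}+\beta^2\ip{y}{y'},\\
\ip{u}{u'}_1&=\ip{\grad v}{\grad v'}+\beta^2\ip{\dv u}{\dv u'}.
\end{align*}
Part (1) follows from the preceding discussion.

Let $\Lambda(v+Zy)=A_Sv+ZA_Ny$, with domain $D(A)$. This operator is self-adjoint for $\ip{\cdot}{\cdot}_0$, and $\Lambda\ge\lambda_*$. Its form is $\ip{\cdot}{\cdot}_1$, with form domain $H^1_0$. By \eqref{eqnTriangular} we have $(A-\Lambda)u=Sy\in H$. So \eqref{eqnS} gives
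\begin{equation}\label{eqnPerturb}
\norm{(A-\Lambda)u}_0\le\epsilon\norm{\Lambda u}_0,\qquad\abs{\ip{(A-\Lambda)u}{w}_0}\le\epsilon\norm{u}_1\norm{w}_1 .
\end{equation}
The second inequality proves (2). If $Au\in H^1_0$, then $\ip{u}{Au}_1=\ip{\Lambda u}{Au}_0$. By the first inequality, this lies between $(1-\epsilon)\norm{\Lambda u}_0^2$ and $(1+\epsilon)\norm{\Lambda u}_0^2$. Also $\norm{\Lambda u}_0$ is comparable to $\norm{Au}$, and $\norm{\Lambda u}_0^2\ge\lambda_*\norm{u}_1^2$. This proves (3).

By \eqref{eqnPerturb} and a Neumann series, $A$ is invertible. Its inverse maps into $H^1_0$ and is therefore compact. The numerical range of $A$ for $\ip{\cdot}{\cdot}_0$ lies in the sector $\abs{\arg\zeta}\le\arcsin\epsilon$. So $A$ is m-accretive and $-A$ generates an analytic semigroup. Since $\epsilon$ is arbitrary, $A$ is sectorial of angle zero.

An invertible m-accretive operator on a Hilbert space has a bounded $H^\infty$-calculus on every sector wider than its sector of sectoriality \cite[Chapter 7]{Haase}. By Kato's form of the Heinz inequality~\cite{Kato}, if two m-accretive operators have the same domain and $\norm{Au}_0$ is comparable to $\norm{\Lambda u}_0$, then the same is true of their square roots. This proves (4).
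\end{proof}

The operator $A_N^{-1}=(I-P)A^{-1}|_G$ is compact, so the bottom of the spectrum of $A_N$ is an eigenvalue. If $\lambda_*$ is an eigenvalue of $A_S$, it is one of $A$. Otherwise $A_Ny=\lambda_*y$ for some $y\ne0$, and $Zy-(A_S-\lambda_*)^{-1}Sy$ is an eigenvector of $A$. This confirms that $\lambda_*$ cannot be improved.

\section{Necessity of the geometric hypothesis}\label{sxnNecessity}

In this section $\Omega$ is an arbitrary bounded domain, and constants may depend on it. Statements (2)--(4) refer to Theorem~\ref{thmPlanar}.

In any such domain, (2) and (3) each imply (4). Under (2), $A$ is m-accretive, so $\lambda+A$ is onto for all $\lambda>0$. Moreover
\[
\lambda\norm{u}_0^2+c\norm{\grad u}^2\le\norm{(\lambda+A)u}_0\norm{u}_0,
\]
which gives \eqref{eqnResolvent}. Under (3), one uses the moment inequality $\norm{A^{1/2}u}^2\le C\norm{u}\norm{Au}$.

Let $\cN$ be the square root of the Neumann Laplacian on mean-zero functions. It is injective, and $\norm{\cN f}=\norm{\grad f}$.

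\begin{lemma}\label{lmaOneScale}
Assume (4). Let $\lambda>0$, and let $g\in H^1$ lie in the range of $\cN^2$. Then there is $u\in H^1_0$ with $\dv u=g$ and
\[
\norm{u}+\lambda^{-1/2}\norm{\grad u}\le C\bigl(\norm{\cN^{-1}g}+\lambda^{-1}\norm{\grad g}\bigr).
\]
\end{lemma}

\begin{proof}
Let $u$ solve $(\lambda+A)u=-\grad(g+\lambda\cN^{-2}g)$. The bound follows from \eqref{eqnResolvent}. Testing the equation with $\grad\psi$, where $\psi\in H^1$, gives
\[
\lambda\ip{\dv u-g}{\psi}+\ip{\grad(\dv u-g)}{\grad\psi}=0 .
\]
Take $\psi=\dv u-g$.
\end{proof}

\subsection{From the resolvent estimate to the divergence equation}
Lemma~\ref{lmaOneScale} solves the divergence equation one frequency at a time. Summing over frequencies appears to cost a logarithm. We remove this loss by an argument modelled on \v{S}ne\u{\i}berg's stability theorem~\cite{Sneiberg}.

\begin{proposition}\label{ppnBogovskii}
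Let $\Omega\subset\R^d$ be a bounded domain in which (4) holds, together with Hardy's inequality $\norm{w/\delta}\le C\norm{\grad w}$ on $H^1_0$. Then every mean-zero $g\in L^2$ is the divergence of some $w\in H^1_0$ with $\norm{\grad w}\le C\norm{g}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\cB$ be the fourth root of the clamped bi-Laplacian, acting on vector fields. It is self-adjoint, positive and invertible. We have $D(\cB^2)=H^2_0$ and $\norm{\cB^2w}=\norm{\lap w}$. We claim that $D(\cB)=H^1_0$, with $\norm{\cB w}$ comparable to $\norm{\grad w}$.

By the spectral theorem, for an absolute constant $c$,
\[
c\norm{\cB w}^2=\int_0^\infty\inf_{h\in H^2_0}\bigl(\norm{w-h}^2+t^4\norm{\lap h}^2\bigr)\frac{dt}{t^3}.
\]
Extend $w$ by zero. Allowing all $h\in H^2(\R^d)$, with norms taken over $\R^d$, turns the right side into $c\norm{\grad w}^2$. So $\norm{\grad w}\le\norm{\cB w}$. Since $H^2_0$ is a core for $\cB$, it follows that $D(\cB)\subset H^1_0$.

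Conversely, let $w\in H^1_0$. Take $h=\theta_t*(1_{\{\delta>2t\}}w)$, where $\theta_t$ is a radial mollifier of radius $t$. The infimum is then at most
\[
C\bigl(\norm{w}_{\{\delta\le2t\}}^2+\norm{w-\theta_t*w}_{\R^d}^2+t^4\norm{\lap\theta_t*w}_{\R^d}^2\bigr).
\]
Against $dt/t^3$, the first term integrates to $C\norm{w/\delta}^2$. By Plancherel's theorem, the others integrate to $C\norm{\grad w}^2$. Hardy's inequality proves the claim.

\emph{Step 2.} Let $\mathcal F$ be the set of functions whose spectral support for $\cN$ is compact in $(0,\infty)$. It is dense among mean-zero functions. Let $f\in\mathcal F$, and let $f^{(k)}$ be its spectral component in $[2^k,2^{k+1})$, for $k\in\mathbb Z$.

Lemma~\ref{lmaOneScale} with $\lambda=4^k$, together with Step 1, gives $u\in H^1_0$ with $\dv u=f^{(k)}$ and $\norm{(2^k+\cB)u}\le C\norm{f^{(k)}}$. Since $\norm{f^{(k)}}^2=-\ip{\grad f}{u}$, we obtain
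\[
\norm{f^{(k)}}\le C\norm{(2^k+\cB)^{-1}\grad f}.
\]
For $0<s\le\frac12$ and $b>0$ we have $\sum_k4^{sk}(2^k+b)^{-2}\le Cs^{-1}b^{2s-2}$. Hence, with $C$ independent of $s$,
\begin{equation}\label{eqnSqrtLoss}
\norm{\cN^sf}\le Cs^{-1/2}\norm{\cB^{s-1}\grad f}.
\end{equation}

\emph{Step 3.} For $f\in\mathcal F$, the function $\Phi(\zeta)=\cB^{\zeta-1}\grad\cN^{-\zeta}f$ is bounded and continuous on the strip $\abs{\operatorname{Re}\zeta}\le1$, and analytic inside. On the line $\operatorname{Re}\zeta=1$ its norm is $\norm{f}$. For $f'\in\mathcal F$ and $h\in H^2_0$,
\[
\abs{\ip{\grad f'}{h}}=\abs{\ip{f'}{\dv h}}\le\norm{\cN^{-1}f'}\norm{\grad\dv h}\le\norm{\cN^{-1}f'}\norm{\cB^2h}.
\]
So $\norm{\Phi(\zeta)}\le\norm{f}$ on the line $\operatorname{Re}\zeta=-1$ as well, and hence throughout the strip. Cauchy's estimate gives $\norm{\Phi(s)-\Phi(0)}\le2s\norm{f}$ for $0<s\le\frac12$. Applying \eqref{eqnSqrtLoss} to $\cN^{-s}f$, we find
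\[
\norm{f}\le Cs^{-1/2}\norm{\Phi(s)}\le Cs^{-1/2}\norm{\cB^{-1}\grad f}+2Cs^{1/2}\norm{f}.
\]
Fix $s$ small enough to absorb the last term. By Step 1,
\[
\norm{f}\le C\sup\{\ip{f}{\dv w}:w\in H^1_0,\ \norm{\grad w}\le1\}.
\]
By density this holds for all mean-zero $f\in L^2$. The proposition follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPlanar}]
We use three known facts about a bounded, simply connected planar domain. It satisfies Hardy's inequality~\cite{Ancona}. If it is a John domain, then it is inner uniform~\cite{NV,Vaisala}. Finally, the conclusion of Proposition~\ref{ppnBogovskii} holds in it if and only if it is a John domain. This last fact is \cite[Corollary 1.1]{JKK}, with sufficiency due to~\cite{ADM}.

By the second fact and Theorem~\ref{thmMain}, (1) implies (2) and (3). Each of these implies (4). By Proposition~\ref{ppnBogovskii} and the other two facts, (4) implies (1).
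\end{proof}

\subsection{A John domain without coercivity}
\begin{proof}[Proof of Proposition~\ref{ppnJohn}]
From the segment $[0,1]\times\{0\}$, delete the open segments of length $8^{-n}$ centred at $c_n=(2^{-n},0)$, for $n\ge1$. Let $\Omega$ be the disc $B(0,2)$ minus what remains. Each half disc is a John domain, and the two are joined through the wide opening on the negative axis. So $\Omega$ is a John domain, and in particular $\cN$ is invertible.

Suppose that (4) holds. Fix $R\ge4$, let $n$ be large, and put $h=8^{-n}$. Let $g=\eta^+-\eta^-$, where $\eta^\pm$ are standard bumps of mass one on the balls of radius $Rh/2$ centred at $c_n\pm(0,Rh)$. Then $\norm{\grad g}\le C(Rh)^{-2}$.

The two balls are joined through the gap at $c_n$ by a chain of at most $C\log R$ balls, in which consecutive balls have comparable size and overlap. By Poincar\'e's inequality on these balls, $\abs{\ip{g}{f}}\le C\log R\,\norm{\grad f}$ for all $f\in H^1$. That is, $\norm{\cN^{-1}g}\le C\log R$. Lemma~\ref{lmaOneScale} with $\lambda=(Rh)^{-2}$ gives $u\in H^1_0$ with
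\[
\dv u=g,\qquad\norm{u}+Rh\norm{\grad u}\le C\log R .
\]

Let $\omega=1$ in the upper half plane, and $\omega=\min(1,(2-\abs{x-c_n}/h)_+)$ in the closed lower half plane. Let $\chi$ be a logarithmic cutoff that equals $1$ on $B(c_n,2Rh)$ and vanishes outside $B(c_n,2^{-n-2})$. Then $\norm{\grad\chi}\to0$ as $n\to\infty$, and $\chi\omega\in H^1(\Omega)$.

The field $u$ vanishes on the slit on both sides of the gap, so $\norm{u}_{B(c_n,2h)}\le Ch\norm{\grad u}$. Therefore
\[
1=\ip{g}{\chi\omega}=-\ip{u}{\grad(\chi\omega)}\le\norm{u}\norm{\grad\chi}+Ch\norm{\grad u}\le C\log R\,\bigl(\norm{\grad\chi}+R^{-1}\bigr).
\]
Letting $n\to\infty$ and then $R\to\infty$ gives a contradiction. So (4) fails, and with it (2) and (3).
\end{proof}

\section{Global existence for the extended Navier-Stokes equations}\label{sxnGlobal}

Let $d=2$ or $3$, and let $\Omega$ be bounded and inner uniform. Given Theorem~\ref{thmMain}, the local theory follows Fujita and Kato~\cite{FK}.

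\begin{lemma}\label{lmaLocal}
For $u_0\in H^1_0$, problem \eqref{eqnENS} has a unique solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\int_0^{T_*}\norm{u}_{L^{2d}}^4\,dt=\infty$.
\end{lemma}

\begin{proof}
Extension by zero and interpolation give $D(A_S^{1/4})\subset\dot H^{1/2}(\R^d)\subset L^{2d/(d-1)}$. By duality and H\"older's inequality,
\[
\norm{\grad e^{-tA_S}P(u\cdot\grad w)}\le Ct^{-3/4}\norm{u}_{L^{2d}}\norm{\grad w}.
\]
Also $\norm{u}_{L^{2d}}\le C\norm{\grad u}$. By \eqref{eqnKato}, $e^{-tA}$ is a bounded, strongly continuous semigroup on $H^1_0$. The contraction principle in $C([0,T];H^1_0)$ now gives existence and uniqueness, with $T$ depending only on a bound for $\norm{\grad u_0}$.

Put $\varphi=\norm{\grad u}$ and $\mu=\norm{u}_{L^{2d}}$. For $t_0<t<T_*$,
\begin{equation}\label{eqnPhi}
\varphi(t)\le\norm{\grad e^{-(t-t_0)A}u(t_0)}+C\int_{t_0}^t(t-s)^{-3/4}\mu(s)\varphi(s)\,ds .
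\end{equation}
Suppose that $T_*<\infty$ and $\mu\in L^4(0,T_*)$. By the Hardy-Littlewood-Sobolev inequality, for $t_0<T<T_*$,
\[
\norm{\varphi}_{L^{12}(t_0,T)}\le CT_*^{1/12}\varphi(t_0)+C\norm{\mu}_{L^4(t_0,T_*)}\norm{\varphi}_{L^{12}(t_0,T)} .
\]
For $t_0$ close to $T_*$ the last term is absorbed, so $\varphi\in L^{12}(t_0,T_*)$. Then $\mu\varphi\le C\varphi^2\in L^6(t_0,T_*)$. Since $t^{-3/4}$ is locally in $L^{6/5}$, \eqref{eqnPhi} shows that $\varphi$ is bounded. This contradicts maximality.
\end{proof}

\begin{lemma}\label{lmaEnergy}
Let $0<\epsilon<\frac12$. There is $\alpha=\alpha(d,\kappa,\epsilon)$ such that every solution satisfies
\[
\del_t\norm{u}_0^2+2(1-2\epsilon)\norm{u}_1^2\le2\alpha\norm{\dv u}^{2d-2}\norm{u}_0^2 .
\]
Moreover $\del_t\norm{(I-P)u}^2=-2\norm{\dv u}^2$, and $\norm{\dv u}$ is nonincreasing.
\end{lemma}

\begin{proof}
Write $u=v+z$ with $z=Zy$, as in \eqref{eqnSplit}. By \eqref{eqnTriangular} and \eqref{eqnDuhamel}, $y(t)=e^{-tA_N}y(0)$, which gives the last two assertions. In addition
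\[
\del_tv+A_Sv+Sy+P(u\cdot\grad u)=0\qquad\text{in }V'.
\]
Here $S$ is extended to $D(A_N^{1/2})$ by \eqref{eqnS}. Thus $v$ is continuous in $V$ and $C^1$ in $V'$, so we may test with $v$. Adding the identity for $\beta^2\norm{y}^2$ and using \eqref{eqnS}, we obtain
\[
\tfrac12\del_t\norm{u}_0^2+(1-\epsilon)\norm{u}_1^2\le\abs{\ip{u\cdot\grad u}{v}}.
\]
The key point is that every remaining nonlinear term contains a derivative of $z$:
\[
\ip{u\cdot\grad u}{v}=\ip{u\cdot\grad z}{v}-\tfrac12\ip{\dv z}{\abs{v}^2}.
\]
By \eqref{eqnZ}, $\norm{\grad z}\le C\norm{\dv u}$. So Ladyzhenskaya's inequality gives
\[
\abs{\ip{u\cdot\grad u}{v}}\le C\norm{\dv u}\bigl(\norm{u}_{L^4}^2+\norm{v}_{L^4}^2\bigr)\le C\norm{\dv u}\norm{u}_0^{2-d/2}\norm{u}_1^{d/2}.
\]
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2D}]
For $d=2$, the two differential relations of Lemma~\ref{lmaEnergy} combine to give \eqref{eqnEnergy} on $[0,T_*)$. Hence $u\in L^\infty(0,T_*;L^2)\cap L^2(0,T_*;H^1_0)$. By Ladyzhenskaya's inequality, $u\in L^4(0,T_*;L^4)$. Lemma~\ref{lmaLocal} gives $T_*=\infty$. The decay of $\E$ follows from $\norm{u}_1^2\ge\lambda_*\norm{u}_0^2$.
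\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3D}]
By \eqref{eqnCoercive0} and \eqref{eqnKato},
\[
\int_0^\infty\norm{\grad e^{-tA}u_0}^4\,dt\le C\norm{\grad u_0}^2\int_0^\infty\norm{\grad e^{-tA}u_0}^2\,dt\le C\norm{\grad u_0}^2\norm{u_0}^2 .
\]
Put $X(T)=\norm{\varphi}_{L^4(0,T)}$. From \eqref{eqnPhi} with $t_0=0$ and the Hardy-Littlewood-Sobolev inequality,
\[
X(T)\le Cc_0^{1/2}+CX(T)^2\qquad\text{for }T<T_*,
\]
where $C=C(\kappa)$. The function $X$ is continuous and $X(0)=0$, so it stays bounded if $c_0$ is small. Lemma~\ref{lmaLocal} gives $T_*=\infty$.

Finally, the last two assertions of Lemma~\ref{lmaEnergy} give
\[
\int_0^\infty\norm{\dv u}^4\,dt\le\tfrac12\norm{\dv u_0}^2\norm{u_0}^2\le c_0^2 .
\]
The decay estimate follows from the first assertion and Gronwall's lemma.
\end{proof}

\appendix
\section{Failure of symmetry}\label{sxnJordan}

\begin{proof}[Proof of Proposition~\ref{ppnJordan}]
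Let $\Omega=\{a<\abs{x}<1\}$, with polar coordinates $(r,\vartheta)$. Put $\cL=\del_r^2+r^{-1}\del_r-4r^{-2}$. Let $\mu(a)$ be the second eigenvalue of $-\cL$ on $(a,1)$ with Neumann conditions, and let
\[
\sigma(a)=\min_{0\ne\Psi\in H^2_0(a,1)}\frac{\int_a^1(\cL\Psi)^2\,r\,dr}{\int_a^1\bigl((\Psi')^2+4r^{-2}\Psi^2\bigr)\,r\,dr}.
\]
Rescaling to a fixed interval shows that $\mu$ and $\sigma$ are continuous in $a$. It also shows that $(1-a)^2\sigma(a)\to4\pi^2$ and $(1-a)^2\mu(a)\to\pi^2$ as $a\to1$.

Now let $a\to0$. Let $k_0=6.38\ldots$ be the first positive zero of the Bessel function $J_3$. The function $J_2(k_0r)-J_2(k_0)r^2$ vanishes with its derivative at $r=1$, and its Rayleigh quotient on $(0,1)$ is $k_0^2$. It is $O(r^2)$ at the origin, so cutting it off there gives $\limsup\sigma(a)\le k_0^2$.

The Neumann eigenvalues $k^2$ are at least $4$, and they are the solutions of
\[
J_2'(k)=Y_2'(k)\,J_2'(ka)/Y_2'(ka).
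\]
As $a\to0$, the right side tends to zero in $C^1$ on compact subsets of $(0,\infty)$. Hence $\mu(a)\to k_1^2$, where $k_1=6.70\ldots$ is the second positive zero of $J_2'$. Since $k_0<k_1$, there is $a\in(0,1)$ with $\sigma(a)=\mu(a)$. Call this common value $\lambda$.

Let $\Psi$ be a minimizer for $\sigma(a)$. Then $\cL(\cL+\lambda)\Psi=0$, so
\[
(\cL+\lambda)\Psi=c_+r^2+c_-r^{-2}.
\]
The constants are not both zero, since $\Psi(1)=\Psi'(1)=0$ and $\Psi\ne0$. The field $v=\grad^\perp(\Psi\sin2\vartheta)\in V$ satisfies
\[
-\lap v+\grad p=\lambda v,\qquad p=-(c_+r^2-c_-r^{-2})\cos2\vartheta .
\]

Let $R$ be a Neumann eigenfunction for $\mu(a)$, and put $q=R\cos2\vartheta$. By Sturm's theorem, $R(a)R(1)<0$. Integration by parts gives
\[
m_\pm:=\int_a^1R\,r^{\pm2}\,r\,dr=\pm\frac2\lambda\bigl(R(1)-a^{\pm2}R(a)\bigr)\ne0 .
\]
It also gives $c_+m_++c_-m_-=\int_a^1\Psi\,(\cL+\lambda)R\;r\,dr=0$. Hence $c_+\ne0$, and
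\[
\ip{p}{q}=-\pi(c_+m_+-c_-m_-)=-2\pi c_+m_+\ne0 .
\]

By \eqref{eqnTriangular}, $(A-\lambda)Z\grad q=S\grad q\in H$. Write $S\grad q=v_1+(A_S-\lambda)v_2$ with $A_Sv_1=\lambda v_1$, and put $u=Z\grad q-v_2$. Then
\[
(A-\lambda)u=v_1,\qquad(A-\lambda)v_1=0,\qquad\dv u=-\lambda q .
\]
Testing the equation for $v$ with $u\in H^1_0$ gives
\[
\ip{v_1}{v}=\ip{\grad u}{\grad v}-\lambda\ip{u}{v}=\ip{p}{\dv u}=-\lambda\ip{p}{q}\ne0 .
\]
So $v_1\ne0$, and $(u,v_1)$ is a Jordan chain. If $A$ were symmetric for some inner product $(\cdot,\cdot)$, we would have $(v_1,v_1)=(u,(A-\lambda)v_1)=0$, which is impossible.
\end{proof}

\end{document}
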